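\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ass}[teo]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Global stability for the anisotropic curve shortening flow of embedded triods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider three planar curves which have fixed endpoints, meet in a triple junction and move by anisotropic curvature, for an arbitrary smooth and elliptic anisotropy. Suppose that the energy minimizer has a triple junction distinct from the endpoints. We prove that every embedded admissible network in the triangle spanned by the endpoints evolves for all times and converges to the minimizer, exponentially fast in every $C^m$-norm. No closeness to the minimizer is required. More generally, for an embedded network whose endpoints are extreme points of its convex hull, the curvature stays bounded in $L^2$, so that the only possible singularity is the loss of one curve. The proof uses an isoperimetric estimate and a De Giorgi argument for the tangent angle in place of a monotonicity formula.
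\end{abstract}

\section{Introduction}
Given a norm $\varphi^\circ$ on $\R^2$, the anisotropic length of a regular curve $\Gamma$ with unit normal $\nu$ is
\begin{align}
E(\Gamma)=\int_\Gamma\varphi^\circ(\nu)\,ds.
\end{align}
Its gradient flow, the anisotropic curve shortening flow, is a standard model for interfaces whose energy depends on their orientation, see \cite{AG}. In a polycrystal such interfaces form networks. We study the simplest one, a \emph{triod}: three regular curves $\Gamma^1,\Gamma^2,\Gamma^3$ which start in fixed distinct points $P^1,P^2,P^3$ and end in a common, movable point $\Sigma$. Its energy is
\begin{align}
E(\Gamma)=\sum_{i=1}^3\int_{\Gamma^i}\varphi^\circ(\nu^i)\,ds .
\end{align}

Kr\"oner, Novaga and Pozzi \cite{KNP} constructed the flow of a triod on a maximal time interval $[0,T)$. They proved that $T<\infty$ forces either the degeneration of a length or the blow-up of the curvature in $L^2$. Short time existence with several anisotropies is treated in \cite{BK}. G\"o\ss{}wein, Novaga and Pozzi \cite[Theorem 5.2]{GNP} then used a \L ojasiewicz-Simon inequality to prove global existence and convergence in $C^{2+\alpha}$ for initial data which are sufficiently close in $C^{2+\alpha}$ to a minimizer $\Gamma_\ast$. Their neighborhood is not explicit and no rate is given. Local stability results in the isotropic case can be found in \cite{KL,GKS} and, for general networks, in \cite{PP}.

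In this article we remove the closeness assumption. Our main result, Theorem \ref{ThmMain}, states that the flow of an embedded admissible triod $\Gamma_0$ exists globally and converges exponentially to $\Gamma_\ast$ in every $C^m$-norm in each of the following situations:
\begin{itemize}
\item $\Gamma_0$ is contained in the triangle $P^1P^2P^3$. Its energy, curvature and winding may be arbitrarily large.
\item The $P^i$ are extreme points of the convex hull of $\Gamma_0$, and $E(\Gamma_0)$ is at most the sum of the anisotropic lengths of the two (anisotropically) shortest sides of the triangle.
\end{itemize}
The first class contains a $C^1$-neighborhood of $\Gamma_\ast$, and hence the data of \cite{GNP}. The main step is Theorem \ref{ThmLongTime}: for embedded triods whose endpoints are extreme points of the convex hull, the curvature blow-up left open in \cite{KNP} does not occur, not even when a curve disappears.

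For the Euclidean norm, the behavior for large data is known from the work of Mantegazza, Novaga and Tortorelli \cite{MNT} and Magni, Mantegazza and Novaga \cite{MMN}; see also \cite{MNP} and, for triods in the triangle, \cite[Section 15.1]{MNPS}. That theory rests on Huisken's monotonicity formula. To our knowledge no such formula is available for a general anisotropy (cf.\ \cite{Mik}), and the anisotropic counterpart of \cite{MMN} was open.

Our argument has two parts. First we bound the area cut off by a chord by the square of its length. This type of estimate is due to Hamilton \cite{Ham} and was used for closed curves in the anisotropic setting by Zhu \cite{Zhu}. Its adaptation to isotropic triods, including the reflection in the endpoints, comes from \cite{MNT}. In our case it depends on an inequality for sectors of the Wulff shape. Secondly, we reparametrize the tangent angles of the three curves so that they form one continuous function on the triod. For the Euclidean norm this is the angle modulo $\pi/3$, which is used, together with a primitive of the Liouville form, in \cite{INS}. We show that truncations of this function satisfy Caccioppoli inequalities without any term at the junction. The integrands involved are truncated tilt excesses, reminiscent of the relative entropies in \cite{FHLS}. De Giorgi's method (see \cite{LSU}) then gives a H\"older estimate, which makes the nonlinear terms in the evolution of the curvature subcritical. No \L ojasiewicz-Simon inequality, and thus no analyticity of $\varphi^\circ$, is needed.

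Section \ref{SecPrelim} contains the notation, the results we use from \cite{KNP}, the analysis of the angle condition and some variational formulas. In Section \ref{SecIso} we prove the isoperimetric estimate and draw geometric consequences. The H\"older estimate and the curvature bound are derived in Section \ref{SecAngle}, and the main results in Section \ref{SecStab}.

\section{Preliminaries}\label{SecPrelim}
\subsection{Notation}
We write $p^\bot$ for the anticlockwise rotation of $p\in\R^2$ by $\pi/2$, and $p\times q=p^\bot\cdot q$. A triod is parametrized by regular curves $u^i:[0,1]\to\R^2$ with $u^i(0)=P^i$ and $u^i(1)=\Sigma$. We regard $u$ as one map on the tree $\cT$ obtained by gluing three copies of $[0,1]$ at $x=1$, and call the triod \emph{embedded} if this map is injective. The length, unit tangent, unit normal and curvature of the $i$-th curve are $L^i$, $\tau^i$, $\nu^i=(\tau^i)^\bot$ and $\kappa^i$, and $s$ is the arc length. We often omit the index $i$. Integrals with respect to $ds$ extend over the whole triod unless a domain is indicated.

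Throughout, $\varphi$ is a smooth and elliptic anisotropy, that is, a norm which is smooth on $\R^2\setminus\{0\}$ and whose square is uniformly convex. The dual norm $\varphi^\circ$ has the same properties. The Wulff shape is $W=\{\varphi\le1\}$, and $|W|$ is its area. With $\tau(\theta)=(\cos\theta,\sin\theta)$ and $\nu(\theta)=\tau(\theta)^\bot$ we set
\begin{gather*}
f(\theta)=\varphi^\circ(\nu(\theta)),\qquad g=f+f''=D^2\varphi^\circ(\nu)\tau\cdot\tau,\qquad \psi=fg,\\
\Psi(\theta)=\int_0^\theta\psi,\qquad N(\theta)=D\varphi^\circ(\nu(\theta))=f\nu-f'\tau .
\end{gather*}
The functions $f,g,\psi$ are smooth, positive and $\pi$-periodic. The Cahn-Hoffman vector $N$ parametrizes $\partial W$ anticlockwise, and
\begin{align}\label{EqN}
N'=-g\tau,\qquad N(\theta+\pi)=-N(\theta),\qquad D\varphi(N)=\nu/f,\qquad N\times N'=\psi .
\end{align}
By the last identity, $\Psi(\theta_2)-\Psi(\theta_1)$ is twice the area of the sector of $W$ between $N(\theta_1)$ and $N(\theta_2)$. In particular $\Psi(\theta+\pi)-\Psi(\theta)=|W|$.

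The letters $c,C$ denote positive constants which may depend on $\varphi$ and on the solution under consideration, but not on time or on the discs and levels in our local estimates.

\subsection{The geometric flow and known results}
Let $\theta^i$ be a continuous tangent angle of $u^i$, so that $\tau^i=\tau(\theta^i)$ and $\kappa^i=\theta^i_s$.

\begin{defi}[Anisotropic curve shortening flow]
A family of triods $\Gamma(t)$ with parametrizations $u(t,\cdot)$ solves the anisotropic curve shortening flow if
\begin{align}\label{EqFlow}
\begin{cases}
u^i_t=V^i\nu^i+\lambda^i\tau^i,\quad V^i=\psi(\theta^i)\kappa^i,& i=1,2,3,\\
u^i(t,0)=P^i,\quad u^i(t,1)=\Sigma(t),& i=1,2,3,\\
\sum_{i=1}^3N(\theta^i(t,1))=0,
\end{cases}
\end{align}
with some tangential velocities $\lambda^i$. A triod of class $C^{2+\alpha}$, $\alpha\in(0,1)$, is admissible if it satisfies the compatibility conditions of this system: the angle condition $\eqref{EqFlow}_3$ holds, $\kappa^i(0)=0$, and there is $v\in\R^2$ with $\psi(\theta^i(1))\kappa^i(1)=v\cdot\nu^i(1)$ for $i=1,2,3$.
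\end{defi}

This is the setting of \cite{KNP,GNP}. The following theorem is proved in \cite[Sections 4 and 5]{KNP}.

\begin{teo}[Maximal solution]\label{ThmKNP}
For every admissible triod $\Gamma_0$ there is a solution of \eqref{EqFlow} with $\Gamma(0)=\Gamma_0$, locally of class $C^{\frac{2+\alpha}{2},2+\alpha}$, on a maximal interval $[0,T)$. Up to reparametrization it is unique, and smooth for $t>0$. If $T<\infty$, then
\[
\liminf_{t\to T}\min_iL^i(t)=0\qquad\text{or}\qquad\limsup_{t\to T}\int\kappa^2\,ds=\infty .
\]
\end{teo}

We always parametrize this solution with constant speed, $|u^i_x|=L^i(t)$. Then $u$ is smooth on $(0,T)\times[0,1]$, and $t\mapsto u(t,\cdot)$ is continuous from $[0,T)$ to $C^2$. Note that $V=\lambda=\kappa=0$ at $x=0$.

\begin{ass}[Assumptions for $\Gamma_0$]\label{AssData}
The triod $\Gamma_0$ is admissible and embedded, and $P^1,P^2,P^3$ are extreme points of its convex hull $\Omega$.
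\end{ass}

The last condition holds, for example, if $\Gamma_0$ lies in a strictly convex body with the $P^i$ on its boundary, or in a non-degenerate triangle with vertices $P^i$. From now on $\Gamma(t)$, $t\in[0,T)$, is the maximal solution for such an initial triod.

\subsection{The angle condition}
The solutions of $\eqref{EqFlow}_3$ are described by a map $R$, which for the Euclidean norm is $\theta\mapsto\theta+2\pi/3$. Powers of $R$ denote iterates.

\begin{lemma}[Structure of the angle condition]\label{LemHerring}
There is a smooth map $R:\R\to\R$ with $R'>0$, $\theta<R\theta<\theta+\pi$, $R(\theta+\pi)=R\theta+\pi$ and $R^3\theta=\theta+2\pi$ which has the following properties.
\begin{itemize}
\item[i.)] $\varphi(N(\theta_1)+N(\theta_2))=1$ if and only if $\theta_2=R\theta_1$ or $\theta_1=R\theta_2$ modulo $2\pi$.
\item[ii.)] Modulo $2\pi$ and up to exchanging $\theta^2$ and $\theta^3$, the solutions of $\sum_iN(\theta^i)=0$ are exactly the triples $(\theta,R\theta,R^2\theta)$.
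\item[iii.)] For each such triple there are $\alpha^i>0$ with $\sum_i\alpha^i\tau(\theta^i)=0$. Moreover, there is $c_0=c_0(\varphi)\in(0,1)$ with $|\tau(\theta^i)\times\tau(\theta^j)|\ge c_0$ for $i\ne j$, and $\max_i\tau(\theta^i)\cdot e\ge c_0$ for all unit vectors $e$.
\item[iv.)] The number $J:=\max_\theta\big(\Psi(\theta+\pi)-\Psi(R\theta)\big)$ satisfies $0<2J<|W|$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\theta_1<\theta_2<\theta_1+\pi$ let $m=\varphi(N(\theta_1)+N(\theta_2))$. Then $N(\theta_1)+N(\theta_2)=mN(\bar\theta)$ with $\bar\theta\in(\theta_1,\theta_2)$, and \eqref{EqN} gives
\[
\partial_{\theta_1}m=\frac{g(\theta_1)}{f(\bar\theta)}\sin(\bar\theta-\theta_1)>0,\qquad
\partial_{\theta_2}m=\frac{g(\theta_2)}{f(\bar\theta)}\sin(\bar\theta-\theta_2)<0 .
\]
As $\theta_2$ runs from $\theta_1$ to $\theta_1+\pi$, $m$ decreases from $2$ to $0$. We define $R\theta_1$ as the unique $\theta_2$ with $m=1$. By the implicit function theorem $R$ is smooth with $R'>0$. By symmetry it commutes with the shift by $\pi$, and i.) holds.

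If $\theta_2=R\theta_1$ and $\theta_3=\bar\theta+\pi$, then $N(\theta_1)+N(\theta_2)+N(\theta_3)=0$, and both $\theta_3-\theta_2$ and $\theta_1+2\pi-\theta_3$ lie in $(0,\pi)$. Hence $\theta_3=R\theta_2$ and $R\theta_3=\theta_1+2\pi$. Together with i.) this gives ii.). The three gaps between consecutive angles lie in a compact subset of $(0,\pi)$, by periodicity, and add up to $2\pi$. This proves iii.), where $\alpha^i$ is the sine of the gap between the other two angles.

For iv.) let $a=N(\theta)$ and $b=N(R\theta)$. The points $a,\,a+b,\,b,\,-a$ lie on $\partial W$ in this order and divide one half of $W$ into sectors with areas $S_1,S_2,S_3$. By strict convexity $S_1,S_2>\frac12a\times b$. A point of the third sector has the form $p=\mu_1b-\mu_2a$ with $\mu_1,\mu_2\ge0$. We apply $\varphi$ to
\[
(\mu_1+\mu_2)b=p+\mu_2(a+b),\qquad -(\mu_1+\mu_2)a=p-\mu_1(a+b)
\]
and find $\mu_1,\mu_2\le1$. Thus $S_3\le a\times b<S_1+S_2$, and so $\Psi(\theta+\pi)-\Psi(R\theta)=2S_3<|W|/2$. The maximum over $\theta$ is attained by periodicity.
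\end{proof}

By ii.) and continuity in time, we can label the curves and choose the tangent angles so that $\theta^i(t,1)=R^{i-1}\theta^1(t,1)$ for all $t\in[0,T)$.

\begin{defi}[Angle function]
The angle function $\omega:[0,T)\times\cT\to\R$ is given on the $i$-th curve by $\omega=R^{1-i}\theta^i$. For $k\in\R$ we set $N^i(k)=N(R^{i-1}k)$.
\end{defi}

The function $\omega$ is continuous across the junction, and
\begin{align}\label{EqOmega}
c|\omega_s|\le|V|\le C|\omega_s|,\qquad \sum_{i=1}^3N^i(k)=0\quad\text{for all }k\in\R .
\end{align}

\subsection{Variational formulas}
The first formula shows that the part of the triod on which $\omega$ lies above, or below, a given level has an energy identity of its own.

\begin{lemma}[Localized energy identities]\label{LemIdentity}
Let $\eta\in C^1(\R^2)$ and $k\in\R$. On the $i$-th curve let either $\chi=1$ and $\xi=N^i(\omega)$, or let $\chi$ be the characteristic function of one of the sets $\{\omega>k\}$, $\{\omega<k\}$ and $\xi=\chi\,(N^i(\omega)-N^i(k))$. Then $\int\eta(u)\,\xi\cdot\nu\,ds$ is continuous on $[0,T)$, locally Lipschitz on $(0,T)$, and for almost every $t$
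\begin{align}\label{EqIdentity}
\frac d{dt}\int\eta\,\xi\cdot\nu\,ds=-\int\eta\chi\frac{V^2}{f}\,ds+\int V\,D\eta\cdot\xi\,ds .
\end{align}
\end{lemma}
\begin{proof}
The field $\xi$ is a Lipschitz function of $\omega$. Almost everywhere we have $\xi_t\parallel\tau$ and $\xi_s=-\chi g\kappa\tau=-\chi Vf^{-1}\tau$. Since $\nu\,ds=u_x^\bot dx$, an integration by parts gives on each curve
\[
\frac d{dt}\int\eta\,\xi\cdot\nu\,ds=\int\Big((D\eta\cdot u_t)\,\xi\cdot\nu-(D\eta\cdot\tau)\,\xi\cdot u_t^\bot-\eta\,\xi_s\cdot u_t^\bot\Big)ds+\big[\eta\,\xi\cdot u_t^\bot\big]_0^1 .
\]
We insert $u_t=V\nu+\lambda\tau$ and $u_t^\bot=-V\tau+\lambda\nu$. The terms containing $\lambda$ cancel, and the integrand becomes the one in \eqref{EqIdentity}. At $x=0$ we have $u_t=0$. At $x=1$ the quantities $\eta$, $u_t$ and $\omega$ agree on the three curves, so the boundary terms add up to zero by \eqref{EqOmega}.
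\end{proof}

With $\eta=\chi=1$ we recover
\begin{align}\label{EqEnergy}
\frac d{dt}E(\Gamma(t))=-\cD(t),\qquad \cD:=\int\frac{V^2}{f}\,ds .
\end{align}
In particular the total length is bounded. The quantity $\cD$ is comparable to $\int\kappa^2ds$. Its evolution is computed in the spirit of \cite{MNT,KNP}.

\begin{lemma}[Evolution of the dissipation]
Let $X:=\big(\int V_s^2\,ds\big)^{1/2}$. For $t\in(0,T)$ we have
\begin{align}\label{EqDiss}
\cD'+cX^2\le C\int V^4\,ds+C|\Sigma'|^3 .
\end{align}
Moreover, for any $i\neq j$,
\begin{align}\label{EqAux}
|\Sigma'|\le C\big(|V^i(t,1)|+|V^j(t,1)|\big),\qquad \|V\|_\infty^2\le C\sqrt{\cD}\,X,\qquad \cD+\|V\|_\infty^2\le CX^2 .
\end{align}
\end{lemma}
\begin{proof}
We have $\theta_t=V_s+\lambda\kappa$ and $\partial_t(ds)=(\lambda_s-\kappa V)ds$. As $V=\partial_s\Psi(\theta)$, it follows that $V_t=(\psi V_s)_s+\lambda V_s+\kappa V^2$. Therefore
\[
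\cD'=\int\Big(-2gV_s^2+\frac{f'}{f^2}V^2V_s+\frac{\kappa V^3}{f}\Big)ds+\sum_{i=1}^3\Big(2gVV_s+\frac{\lambda V^2}{f}\Big)\Big|_{x=1}.
\]
Differentiating $\eqref{EqFlow}_3$ in time and rotating gives $\sum_ig(\theta^i)\theta^i_t\nu^i=0$ at $x=1$. We multiply by $\Sigma'$ and use $\Sigma'\cdot\nu^i=V^i$ to obtain $\sum_i(gVV_s+\lambda V^2/f)=0$. So the boundary term equals $-\sum_i\lambda V^2/f$, which is at most $C|\Sigma'|^3$. Young's inequality now yields \eqref{EqDiss}. The first estimate in \eqref{EqAux} follows from $|\nu^i\times\nu^j|\ge c_0$. The others hold because $V$ vanishes at $x=0$ and the lengths are bounded from above.
\end{proof}

\section{Isoperimetric estimate and geometric consequences}\label{SecIso}
\subsection{Comparison of chords and areas}
We begin by confining the flow to $\Omega$.

\begin{lemma}[Convex hull property]\label{LemHull}
We have $\Gamma(t)\subset\Omega$ for all $t\in[0,T)$.
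\end{lemma}
\begin{proof}
Let $|e|=1$, $\varepsilon>0$ and $t_1<T$, and consider a maximum point of $u\cdot e-\varepsilon t$ on $[0,t_1]\times\cT$. It is not the junction, since by Lemma \ref{LemHerring}iii.) the function $u\cdot e$ increases along one of the curves leaving it. At an interior maximum with $t>0$ we would have $\tau\cdot e=0$ and $\kappa\nu\cdot e\le0$, hence $u_t\cdot e\le0$, whereas $u_t\cdot e\ge\varepsilon$. So the maximum is attained at $t=0$ or at an endpoint. Let $\varepsilon\to0$.
\end{proof}

To treat the endpoints we use reflections, as in \cite{MNT}. Let $\cT_i$ be the tree formed by two copies of $\cT$ glued at the point $x=0$ of their $i$-th edges. We extend $u$ to the second copy by $2P^i-u$. Since $u^i_{xx}(t,0)=0$, the doubled curve is of class $C^2$ across $P^i$. Since $\varphi$ is even, the extension satisfies $\eqref{EqFlow}_1$, with either orientation of the curves, and the angle condition at both junctions. As $P^i$ is an extreme point, $\Omega\cap(2P^i-\Omega)=\{P^i\}$. Thus $u(t,\cdot)$ is injective on $\cT_i$ whenever $\Gamma(t)$ is embedded, and
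\[
d_0:=\min_{i\ne j}\dist(P^j,2P^i-\Omega)\quad\text{satisfies}\quad 0<d_0\le\min_{i\neq j}|P^i-P^j| .
\]

For $y,z\in\cT_i$ we define the signed area between the path from $y$ to $z$ and its chord by
\begin{align}\label{EqArea}
A(y,z)=\frac12\int_y^z(u-u(y))\times du=\frac12\int_y^zu\times du-\frac12u(y)\times u(z).
\end{align}
It is antisymmetric. Line integrals on a tree are additive, so
\begin{align}\label{EqAdd}
A(y,z)=A(y,y')+A(y',z)\qquad\text{if $u(y),u(y'),u(z)$ are collinear.}
\end{align}
Short paths are easy to control. For $t_1<T$ the tangents are uniformly continuous and the lengths $L^i$ are bounded from below on $[0,t_1]$. At a junction we have $|a\tau^i-b\tau^j|\ge c_0\max(a,b)$ for $a,b\ge0$ and $i\neq j$. Hence there is $\rho_1>0$ such that for $t\le t_1$ and all $y,z$ joined by a path of length $\ell\le\rho_1$
\begin{align}\label{EqShort}
|u(y)-u(z)|\ge\frac{c_0}{4}\ell,\qquad |A(y,z)|\le\frac{\ell^2}{4}\le\frac{4}{c_0^2}|u(y)-u(z)|^2 .
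\end{align}
By the first inequality and compactness, the set of times at which $\Gamma(t)$ is embedded is open in $[0,T)$. Let $[0,T')$ be its component containing $0$.

\begin{teo}[Isoperimetric estimate]\label{ThmIso}
There is $Q>0$ such that
\begin{align}\label{EqIso}
|A(y,z)|\le Q\,|u(t,y)-u(t,z)|^2
\end{align}
for all $t\in[0,T')$, $i\in\{1,2,3\}$ and $y,z\in\cT_i$.
\end{teo}
\begin{proof}
Let $Z=Q|u(y)-u(z)|^2-A(y,z)$. Using \eqref{EqShort}, compactness and Lemma \ref{LemHerring}iv.), we choose $Q$ so large that $Z>0$ for $t=0$ and $y\ne z$, and
\begin{align}\label{EqQ}
Q>\frac4{c_0^2},\qquad Qd_0^2>\pi(\diam\Omega)^2,\qquad \frac{\|(\sqrt\psi)'\|_\infty^2+\|\psi\|_\infty}{2Q}<|W|-2J .
\end{align}
Suppose that \eqref{EqIso} fails. By \eqref{EqShort} there is a first time $t\in(0,T')$ at which $Z(y,z)=0$ for some $i$ and some $y\ne z$ in $\cT_i$. At this time \eqref{EqIso} holds on all three trees, and $Z_t(y,z)\le0$. We write $p=u(t,y)$, $q=u(t,z)$, $w=q-p$ and $d=|w|>0$.

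\textit{Step 1: Position of the two points.} If $u(t,y')$ were an interior point of the segment $[p,q]$, dividing it into parts of lengths $d_1,d_2$, then \eqref{EqAdd} would give $A(y,z)\le Q(d_1^2+d_2^2)<Qd^2$. So the path from $p$ to $q$, followed by the segment from $q$ to $p$, is a Jordan curve. It is positively oriented and encloses the area $Qd^2$. It lies in the disc of radius $\diam\Omega$ about $P^i$, and thus $d<d_0$ by \eqref{EqQ}.

Suppose that one of the points $y,z$ is an end of $\cT_i$. Exchanging the two copies of $\cT$ does not change $Z$, so we may assume that it is the end $P^j$, $j\ne i$, of the first copy. As $d<d_0$, the other point lies in the first copy too and is not one of its ends. We then regard the pair as a pair in $\cT_j$. Hence we may assume that neither point is an end of the tree.

If $q$ moves along the tree with unit velocity $e$, then by \eqref{EqArea} the derivative of $Z$ is $2Qw\cdot e-\frac12w\times e$. If $p$ moves instead, it is $-2Qw\cdot e-\frac12w\times e$. At a junction, Lemma \ref{LemHerring}iii.) provides an outgoing direction for which this derivative is at most $(\frac12-2Qc_0)d<0$, contradicting $Z\ge0$. So neither point is a junction.

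\textit{Step 2: Space derivatives.} We orient the path from $p$ to $q$. Indices $p,q$ denote values at these points and, when attached to $Z$, derivatives with respect to arc length there. Put $e=w/d$, and define $\delta\in(0,\pi/2)$ by $\tan\delta=1/(4Q)$. The conditions $Z_p=Z_q=0$ mean that
\begin{align}\label{EqTangents}
\tau_p=\pm(\sin\delta\;e-\cos\delta\;e^\bot),\qquad \tau_q=\pm(\sin\delta\;e+\cos\delta\;e^\bot),
\end{align}
with independent signs. The second derivatives are
\begin{align*}
Z_{pp}&=2Q-2Q\,w\cdot\kappa_p\nu_p-\tfrac12w\times\kappa_p\nu_p,\\
Z_{qq}&=2Q+2Q\,w\cdot\kappa_q\nu_q-\tfrac12w\times\kappa_q\nu_q,\\
Z_{pq}&=-2Q\,\tau_p\cdot\tau_q+\tfrac12\tau_p\times\tau_q=\pm(2Q\cos2\delta+\sin\delta\cos\delta)=\pm2Q .
\end{align*}
The Hessian is positive semidefinite, and therefore
\begin{align}\label{EqHess}
\psi_pZ_{pp}+\psi_qZ_{qq}\ge4Q\sqrt{\psi_p\psi_q}.
\end{align}

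\textit{Step 3: Time derivative.} We differentiate \eqref{EqArea} and integrate by parts. Since $u$ and $u_t$ are continuous along the path, we get $A_t=-\int_y^zV\,ds+\frac12w\times(p_t+q_t)$. The tangential parts of $p_t$ and $q_t$ do not contribute to $Z_t$, because $Z_p=Z_q=0$. With \eqref{EqHess} we obtain
\begin{align}\label{EqZt}
Z_t&=\psi_p(Z_{pp}-2Q)+\psi_q(Z_{qq}-2Q)+\int_y^zV\,ds\notag\\
&\ge-2Q\big(\sqrt{\psi_p}-\sqrt{\psi_q}\big)^2+\int_y^zV\,ds .
\end{align}
By \eqref{EqTangents} the tangent lines at $p$ and $q$ form the angle $2\delta\le1/(2Q)$. As $\psi$ is $\pi$-periodic, the first term on the right is at least $-\|(\sqrt\psi)'\|_\infty^2/(2Q)$.

Let $\theta$ be a tangent angle along the path which jumps by the exterior angle, taken in $(-\pi,\pi)$, at each junction. By \eqref{EqTangents} the exterior angles of the Jordan curve at $p$ and $q$ have modulus at most $\pi/2+\delta$. The theorem of turning tangents thus gives $\theta_q-\theta_p\ge\pi-2\delta$, and so
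\[
\Psi(\theta_q)-\Psi(\theta_p)\ge|W|-2\delta\|\psi\|_\infty .
\]
At a junction the path arrives with tangent $\tau(a)$ and leaves with tangent $-\tau(b)$, where $b=Ra$ or $a=Rb$ by Lemma \ref{LemHerring}i.). In the first case the exterior angle is $Ra-\pi-a<0$, and $\Psi(\theta)$ jumps downwards. In the second case $\Psi(\theta)$ jumps by $\Psi(b+\pi)-\Psi(Rb)\le J$. The path contains at most two junctions, and $V=\partial_s\Psi(\theta)$ away from them. Hence
\[
\int_y^zV\,ds\ge|W|-2J-\frac{\|\psi\|_\infty}{2Q}.
\]
Now \eqref{EqZt} and \eqref{EqQ} give $Z_t>0$, a contradiction.
\end{proof}

\subsection{Embeddedness and local length bound}
The isoperimetric estimate excludes long and thin fingers.

\begin{lemma}[Bounded turning]\label{LemTurning}
The triod $\Gamma(t)$ is embedded for all $t\in[0,T)$. For $p,q\in\Gamma(t)$, the path from $p$ to $q$ in $\Gamma(t)$ lies in the closed disc of radius $K|p-q|$ about $p$, where $K=1+2Q$.
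\end{lemma}
\begin{proof}
First let $t<T'$. Put $d=|p-q|$ and suppose that a point of the path has distance $b>d$ from $p$. We choose positively oriented Cartesian coordinates $(x_1,x_2)$ in which $p=0$ and this point is $(b,0)$. Consider the maximal subarc through $(b,0)$ whose interior avoids $[p,q]$. Together with a part of $[p,q]$ it bounds a Jordan domain $U$, and $|U|\le Qd^2$ by \eqref{EqIso}. The function $m(a)=|U\cap\{x_1>a\}|$ is Lipschitz, non-increasing and positive on $[d,b)$.

By Sard's theorem, for almost every $a\in(d,b)$ the line $\{x_1=a\}$ meets $\partial U$ in finitely many points, all of them transversal crossings at regular points of the arc. These are the lower and upper ends $u(y_j)$, $u(z_j)$ of the intervals which form $U\cap\{x_1=a\}$. The lengths $d_j$ of these intervals add up to $-m'(a)$. The positively oriented boundary $\partial U$ enters $\{x_1>a\}$ at the lower ends and leaves it at the upper ends. Let $G$ be a primitive of $(x_1-a)\,dx_2$ along the arc. This form vanishes on the line and its differential is the area form, so $G(z_j)-G(y_j)=A(y_j,z_j)$. Green's formula and \eqref{EqIso} give
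\[
m(a)=\oint_{\partial U}(x_1-a)_+\,dx_2=\sum_j\big(G(z_j)-G(y_j)\big)\le Q\sum_jd_j^2\le Q\,m'(a)^2 .
\]
Hence $(\sqrt m)'\le-1/(2\sqrt Q)$ almost everywhere on $(d,b)$, and $b-d\le2\sqrt{Q\,m(d)}\le2Qd$. This proves the estimate for $t<T'$.

If $T'<T$, then by continuity $|u(T',y')-u(T',y)|\le K|u(T',z)-u(T',y)|$ whenever $y'$ lies between $y$ and $z$ in $\cT$. As the curves are regular, $u(T',\cdot)$ is injective. This contradicts the definition of $T'$, so $T'=T$.
\end{proof}

In the isotropic case the next estimate follows from the monotonicity formula. We obtain it from a packing argument: by Lemma \ref{LemTurning}, a disc can contain much length only if it contains much curvature, and then the length decreases quickly.

\begin{lemma}[Length in discs]\label{LemLength}
There is $\Lambda>0$ with $\mathcal H^1(\Gamma(t)\cap B_r(p_0))\le\Lambda r$ for all $t\in[0,T)$, $p_0\in\R^2$ and $r>0$.
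\end{lemma}
\begin{proof}
Let $\eta(p)=\exp\big(-\sqrt{1+|p-p_0|^2/r^2}\big)$ and $I(t)=\int\eta f\,ds$. As $|D\eta|\le\eta/r$, formula \eqref{EqIdentity} with $\chi=1$ and Young's inequality give
\begin{align}\label{EqI}
I'+r^{-2}I\le-c\int\eta\kappa^2\,ds+Cr^{-2}\int\eta\,ds .
\end{align}
Let $\varepsilon\in(0,1)$ and $\rho=\varepsilon r$. We cut each curve into arcs of length $\rho$ and at most one shorter remainder. The remainders contribute at most $3\rho$ to $\int\eta\,ds$. On each arc, $\eta$ varies by a factor less than $3$.

If an arc $\gamma$ satisfies $\int_\gamma|\kappa|\,ds\ge1$, then $\rho\int_\gamma\kappa^2ds\ge1$, and so $\int_\gamma\eta\,ds\le3\rho^2\int_\gamma\eta\kappa^2ds$. For each of the other arcs, both ends have distance at least $\frac\rho2\cos1>\frac\rho4$ from its midpoint. The path between the midpoints of two such arcs passes through an end of the first one. By Lemma \ref{LemTurning} the discs of radius $\rho/(8K)$ about these midpoints are therefore disjoint. So the values of $\eta$ at the midpoints add up to at most $C\rho^{-2}\int_{\R^2}\eta\le C\varepsilon^{-2}$, and these arcs contribute at most $C\rho\varepsilon^{-2}$. Altogether,
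\[
\int\eta\,ds\le\frac{Cr}{\varepsilon}+3\varepsilon^2r^2\int\eta\kappa^2\,ds .
\]
We insert this into \eqref{EqI} and fix a small $\varepsilon$, independent of $r$. This gives $I'+r^{-2}I\le C/r$, and hence $I(t)\le\max(I(0),Cr)$. Finally $I(0)\le Cr$, because $\Gamma_0$ is a finite union of Lipschitz graphs. Since $\eta f\ge c$ on $B_r(p_0)$, the claim follows.
\end{proof}

\section{Analytic properties of the angle function}\label{SecAngle}
In this section we prove three estimates. Lemma \ref{LemCacc} contains the Caccioppoli inequality and a bound for $\omega$, Lemma \ref{LemHoelder} the H\"older estimate, and Lemma \ref{LemCurv} the resulting bound for the curvature. None of them requires a lower bound for the lengths $L^i$.

\begin{lemma}[Caccioppoli inequality]\label{LemCacc}
Let $k\in\R$, let $v=(\omega-k)_+$ or $v=(k-\omega)_+$, and let $\zeta\in C^1(\R^2)$ and $0\le t_1<t_2<T$. Assume that for $t\in[t_1,t_2]$ we have $v\le1$ wherever $\zeta(u)\ne0$. Then
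\begin{align}\label{EqCacc}
\sup_{[t_1,t_2]}\int\zeta^2v^2ds+\int_{t_1}^{t_2}\!\!\int\zeta^2v_s^2\,ds\,dt\le C\int\zeta^2v^2ds\Big|_{t=t_1}+C\int_{t_1}^{t_2}\!\!\int|D\zeta|^2v^2\,ds\,dt .
\end{align}
Moreover, $\min\omega(0,\cdot)\le\omega\le\max\omega(0,\cdot)$ on $[0,T)\times\cT$.
\end{lemma}
\begin{proof}
We use Lemma \ref{LemIdentity} with $\eta=\zeta^2$ and with $\chi$ the characteristic function of $\{v>0\}$. Clearly $|\xi|\le Cv$. On the $i$-th curve let $\theta_k=R^{i-1}k$. Where $v>0$, \eqref{EqN} gives
\[
\xi\cdot\nu=\int_{\theta_k}^{\theta}g(a)\sin(\theta-a)\,da .
\]
If $0<v\le1$, then $|\theta-\theta_k|$ is comparable to $v$. It is also less than $\pi$, since $R$ is increasing and commutes with the shift by $\pi$. Hence $cv^2\le\xi\cdot\nu\le Cv^2$. By \eqref{EqOmega} the right-hand side of \eqref{EqIdentity} is at most $-c\int\zeta^2v_s^2ds+C\int|\zeta||D\zeta|\,v|v_s|\,ds$. Young's inequality and integration in time give \eqref{EqCacc}.

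Now take $\zeta=1$, $k=\max\omega(0,\cdot)$ and $v=(\omega-k)_+$. By \eqref{EqCacc}, $v$ vanishes on every interval $[0,t_2]$ on which $v\le1$. By continuity it vanishes for all times. The lower bound is analogous.
\end{proof}

We fix $t_\ast=\min(1,T/2)$ and $r_0=\min(\sqrt{t_\ast},|P^1-P^2|/3)$.

\begin{lemma}[H\"older estimate]\label{LemHoelder}
There is $\beta\in(0,1)$ such that
\[
|\omega(t,y)-\omega(t,z)|\le C|u(t,y)-u(t,z)|^\beta\qquad\text{for all }t\in[t_\ast,T),\ y,z\in\cT .
\]
\end{lemma}
\begin{proof}
Fix $t_0\in[t_\ast,T)$ and $p_0\in\Gamma(t_0)$. All discs in this proof are centered at $p_0$, and we regard $\omega(t,\cdot)$ as a function on $\Gamma(t)$. We first show that an improved bound for $\omega$ at one time persists for a while. Then we find a time at which such a bound holds.

\textit{Step 1: Propagation in time.} We claim that there is $\varepsilon\in(0,1)$, independent of $t_0$ and $p_0$, with the following property. Let $\rho\le r_0$, $0<t_0-t_1\le\varepsilon\rho^2$, $k\in\R$ and $h\in(0,1]$. If
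\[
\omega\le k\ \text{ on }\Gamma(t_1)\cap B_\rho,\qquad \omega\le k+h\ \text{ on }\Gamma(t)\cap B_\rho\ \text{ for all }t\in[t_1,t_0],
\]
then $\omega\le k+h/2$ on $\Gamma(t)\cap B_{\rho/2}$ for all $t\in[t_1,t_0]$. The same is true, with the same proof, for $-\omega$.

For $n\ge0$ let $\rho_n=\frac\rho2(1+2^{-n})$, $k_n=k+\frac h2(1-2^{-n})$, $v_n=(\omega-k_n)_+$ and
\[
Y_n=\frac1{h^2\rho^3}\int_{t_1}^{t_0}\!\!\int_{\Gamma(t)\cap B_{\rho_n}}v_n^2\,ds\,dt .
\]
Lemma \ref{LemLength} gives $Y_0\le\Lambda\varepsilon$. Choose $\zeta_n\in C_c^1(B_{\rho_n})$ with $\zeta_n=1$ on $B_{\rho_{n+1}}$ and $|D\zeta_n|\le C2^n/\rho$, and put $w=\zeta_nv_n$. As $w=0$ at time $t_1$, \eqref{EqCacc} yields
\[
\sup_{[t_1,t_0]}\int w^2ds+\int_{t_1}^{t_0}\!\!\int w_s^2\,ds\,dt\le C4^nh^2\rho\,Y_n .
\]
The function $w$ is continuous on the triod and vanishes at $P^1$ or at $P^2$. Hence $\|w\|_\infty^2\le2\|w\|_{L^2}\|w_s\|_{L^2}$, and so $\int w^6ds\le4\|w\|_{L^2}^4\|w_s\|_{L^2}^2$. At points of $B_{\rho_{n+1}}$ where $v_{n+1}>0$ we have $w\ge v_{n+1}$ and $w\ge2^{-n-2}h$. Therefore
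\[
Y_{n+1}\le\frac{2^{4n+8}}{h^6\rho^3}\int_{t_1}^{t_0}\!\!\int w^6\,ds\,dt\le C_12^{10n}Y_n^3 .
\]
If $C_1(\Lambda\varepsilon)^2\le2^{-5}$, induction gives $Y_n\le2^{-5n}\Lambda\varepsilon\to0$. Since $\omega$ is continuous, the claim follows.

\textit{Step 2: Choice of a good time.} For $r\le r_0$ let $M$ and $m$ be the supremum and the infimum of $\omega$ on
\[
\{(t,p):t_0-r^2\le t\le t_0,\ p\in\Gamma(t)\cap B_r\},
\]
and let $O(r)=M-m$. Assume $O(r)>0$. We set $H=2+2\osc\omega(0,\cdot)$ and $h=O(r)/H$. Then $h\le\frac12$ by Lemma \ref{LemCacc}, and $m+h\le M-h$. Let $\rho=r/(6K)$ and $I=[t_0-\varepsilon\rho^2,t_0-\varepsilon\rho^2/2]$.

Let $n\in\N$, and suppose that for every $t\in I$ the set $\Gamma(t)\cap B_\rho$ contains a point with $\omega\le M-h$ and a point with $\omega\ge M-2^{-n}h$. By Lemma \ref{LemTurning} the path joining them lies in $B_{r/2}$. Consequently the disjoint sets
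\[
S_j(t)=\Gamma(t)\cap B_{r/2}\cap\{M-2^{-j}h<\omega<M-2^{-j-1}h\},\qquad j=0,\dots,n-1,
\]
satisfy $\int_{S_j(t)}|\omega_s|\,ds\ge2^{-j-1}h$. The Cauchy-Schwarz inequality and Lemma \ref{LemLength} give
\begin{align}\label{EqLevels}
\frac{n^2}{4}\le\Big(\sum_{j=0}^{n-1}\frac{2^j}{h}\int_{S_j(t)}|\omega_s|\,ds\Big)^2\le\Lambda r\sum_{j=0}^{n-1}\frac{4^j}{h^2}\int_{S_j(t)}\omega_s^2\,ds .
\end{align}
On the other hand, we apply \eqref{EqCacc} on $[t_0-r^2,t_0]$ with $v=(\omega-M+2^{-j}h)_+$ and a cut-off function $\zeta\in C^1_c(B_r)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{r/2}$ and $|D\zeta|\le C/r$. As $v\le2^{-j}h$ in $B_r$, we get from Lemma \ref{LemLength}
\[
\int_I\int_{S_j(t)}\omega_s^2\,ds\,dt\le C4^{-j}h^2r .
\]
Integrating \eqref{EqLevels} over $I$ thus gives $n^2\varepsilon\rho^2\le Cnr^2$. This means $n\le C_2$, with $C_2$ independent of $r$, $t_0$ and $p_0$.

We fix $n>C_2$ and put $h'=2^{-n}h$. Then there is $t_1\in I$ such that either $\omega\le M-h'$ on all of $\Gamma(t_1)\cap B_\rho$, or $\omega\ge M-h\ge m+h'$ on all of this set.

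\textit{Step 3: Decay of the oscillation.} We apply Step 1 with $h'$ in place of $h$, to $\omega$ in the first case and to $-\omega$ in the second. With $\sigma=\sqrt\varepsilon/(12K)$ we have $\sigma r\le\rho/2$ and $(\sigma r)^2\le t_0-t_1$. Therefore
\[
O(\sigma r)\le O(r)-\frac{h'}{2}=\Big(1-\frac{2^{-n-1}}{H}\Big)O(r).
\]
This is trivially true also if $O(r)=0$. Iteration gives $O(r)\le Cr^\beta$ for $r\le r_0$ and some $\beta\in(0,1)$. As $\omega$ is bounded, the lemma follows.
\end{proof}

\begin{lemma}[Curvature bound]\label{LemCurv}
On $[t_\ast,T)$ we have $\cD'+cX^2\le C$. In particular, $\cD$ is bounded on $[0,T)$.
\end{lemma}
\begin{proof}
By \eqref{EqDiss} it suffices to show that for every $\varepsilon>0$
\begin{align}\label{EqAbsorb}
\int V^4ds+|\Sigma'|^3\le\varepsilon X^2+C_\varepsilon .
\end{align}
On each curve we measure the arc length from the junction and write $\Phi=-\Psi(\theta^i)$, so that $\Phi_s=V$ in this parameter. By Lemma \ref{LemHoelder}, $|\Phi(s)-\Phi(s')|\le C|s-s'|^\beta$.

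Let $\rho>0$. Let $\tilde\Phi$ be the piecewise affine interpolant of $\Phi$ at the nodes $0,\rho,2\rho,\dots$ in $[0,L^i]$, continued as a constant after the last node. Then $|\Phi-\tilde\Phi|\le C\rho^\beta$ and $|\tilde\Phi_s|\le C\rho^{\beta-1}$. The product $(\Phi-\tilde\Phi)V^3$ vanishes at both ends of the curve. Hence
\begin{align*}
\int V^4ds&=-3\int(\Phi-\tilde\Phi)V^2V_s\,ds+\int\tilde\Phi_sV^3ds\\
&\le\frac12\int V^4ds+C\rho^{2\beta}X^2+C\rho^{4\beta-4}.
\end{align*}
For small $\rho$ this gives the required bound for the first term in \eqref{EqAbsorb}.

For the second term let $\ell_0=\frac12\min_{i\ne j}|P^i-P^j|$. Since $L^i+L^j\ge2\ell_0$ for $i\neq j$, at least two curves have length at least $\ell_0$. Consider one of them and let $\rho\le\ell_0$. By the mean value theorem there is a point in $[0,\rho]$ where $|V|\le C\rho^{\beta-1}$. So at the junction $|V|\le C\rho^{\beta-1}+\rho^{1/2}X$. We choose $\rho=\ell_0(1+X)^{-2/(3-2\beta)}$ and use \eqref{EqAux} for the two long curves. This gives
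\[
|\Sigma'|^3\le C(1+X)^{\frac{6-6\beta}{3-2\beta}} .
\]
The exponent is less than $2$, and \eqref{EqAbsorb} follows.

By \eqref{EqAux} we conclude that $\cD'\le C-c\cD$ on $[t_\ast,T)$. On $[0,t_\ast]$ the function $\cD$ is continuous. Thus it is bounded.
\end{proof}

\section{Stability analysis}\label{SecStab}
We first describe what happens at the maximal time. This does not require the existence of a stationary triod.

\begin{teo}[No curvature blow-up]\label{ThmLongTime}
Let $\Gamma_0$ fulfill Assumption \ref{AssData}. Then $\Gamma(t)$ is embedded and contained in $\Omega$ for all $t\in[0,T)$, and
\[
\sup_{t\in[0,T)}\int\kappa^2\,ds<\infty .
\]
If $T<\infty$, then $L^i(t)\to0$ as $t\to T$ for exactly one $i$, and the other two lengths have positive limits.
\end{teo}
\begin{proof}
The first part is contained in Lemmas \ref{LemHull}, \ref{LemTurning} and \ref{LemCurv}. Let $T<\infty$. Lemma \ref{LemCurv} gives $X\in L^2(t_\ast,T)$. By \eqref{EqAux},
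\begin{align}\label{EqLength}
|(L^i)'|=\Big|\lambda^i(t,1)-\int_{\Gamma^i}\kappa V\,ds\Big|\le C(X+\cD),
\end{align}
so all three lengths converge as $t\to T$. By Theorem \ref{ThmKNP} one limit is zero. The other two are positive because $L^i+L^j\ge|P^i-P^j|$.
\end{proof}

To identify the limit of a global solution we use the convex function
\[
\cE(p)=\sum_{i=1}^3\varphi^\circ\big((p-P^i)^\bot\big),\qquad p\in\R^2,
\]
which is the energy of the three segments from the $P^i$ to $p$. By the triangle inequality, every triod with junction $\Sigma$ satisfies $E(\Gamma)\ge\cE(\Sigma)$. For $p\notin\{P^1,P^2,P^3\}$ we have $D\cE(p)^\bot=\sum_iD\varphi^\circ((p-P^i)^\bot)$.

\begin{lemma}[Exponential decay]\label{LemDecay}
If $T=\infty$, then there is $\mu>0$ such that for all large $t$ we have $\Sigma(t)\notin\{P^1,P^2,P^3\}$ and
\[
\|u_{xx}(t,\cdot)\|_{L^2}+|D\cE(\Sigma(t))|\le Ce^{-2\mu t}.
\]
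\end{lemma}
\begin{proof}
By \eqref{EqAux} we have $\int V^4ds\le C\cD X^2$ and $|\Sigma'|^3\le C\|V\|_\infty^3\le C\sqrt{\cD}X^2$. So \eqref{EqDiss} becomes
\[
\cD'\le-\big(c-C\sqrt{\cD}-C\cD\big)X^2 .
\]
By \eqref{EqEnergy} the function $\cD$ is integrable on $(0,\infty)$. Hence at some positive time the bracket exceeds $c/2$. From then on $\cD$ is non-increasing, and \eqref{EqAux} gives $\cD'\le-4\mu\cD$ for some $\mu>0$.

The lengths are bounded from above. Thus $\|u_{xx}\|_{L^2}\le C\sqrt{\cD}$, and the oscillation of $\theta^i$ along the $i$-th curve is at most $C\sqrt{\cD}$. For large $t$ the chord $\Sigma-P^i=\int_{\Gamma^i}\tau^ids$ is therefore non-zero, and its direction differs from $\tau^i(t,1)$ by at most $C\sqrt{\cD}$. The angle condition now gives $|D\cE(\Sigma)|\le C\sqrt{\cD}$.
\end{proof}

\begin{ass}[Assumptions for $\Gamma_\ast$]\label{AssStar}
The triod $\Gamma_\ast$ consists of the segments $\gamma^i_\ast(x)=P^i+x(\Sigma_\ast-P^i)$, where $\Sigma_\ast\notin\{P^1,P^2,P^3\}$, and it satisfies the angle condition $\eqref{EqFlow}_3$.
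\end{ass}

Every local minimum in the sense of \cite{GNP} is of this form. By Lemma \ref{LemHerring}iii.) the closed triangle $\Delta$ with vertices $P^1,P^2,P^3$ is then non-degenerate and has $\Sigma_\ast$ in its interior. The angle condition says that $D\cE(\Sigma_\ast)=0$. The Hessian of the $i$-th summand of $\cE$ at $\Sigma_\ast$ is positive semidefinite with kernel $\R\tau^i_\ast$, so $D^2\cE(\Sigma_\ast)$ is positive definite. By convexity,
\begin{align}\label{EqConvex}
c|p-\Sigma_\ast|^2\le\cE(p)-\cE(\Sigma_\ast)\le|D\cE(p)|\,|p-\Sigma_\ast|
\end{align}
for $p\in\Omega\setminus\{P^1,P^2,P^3\}$. In particular $\Gamma_\ast$ is the global minimizer of $E$, and $E(\Gamma_\ast)<\min_i\cE(P^i)$. Note that $\cE(P^i)$ is the anisotropic length of the two sides of $\Delta$ which meet in $P^i$.

We now come to the main result.

\begin{teo}[Global exponential stability]\label{ThmMain}
Let $\varphi$ be a smooth and elliptic anisotropy, and let $\Gamma_\ast$ fulfill Assumption \ref{AssStar}. Let $\Gamma_0$ be an embedded admissible triod with the same endpoints which satisfies one of the following conditions.
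\begin{itemize}
\item[i.)] $\Gamma_0$ is contained in the triangle $\Delta$.
\item[ii.)] The $P^i$ are extreme points of the convex hull of $\Gamma_0$, and $E(\Gamma_0)\le\min_i\cE(P^i)$.
\end{itemize}
Then the flow \eqref{EqFlow} starting from $\Gamma_0$ exists and is embedded for all $t\in[0,\infty)$. There are $\mu>0$ and constants $C_m$ such that its constant speed parametrization satisfies
\begin{align}\label{EqMain}
\sum_{i=1}^3\|u^i(t,\cdot)-\gamma^i_\ast\|_{C^m([0,1])}\le C_me^{-\mu t}\qquad\text{for all }m\in\N,\ t\ge1 .
\end{align}
If $\Gamma_0$ only fulfills Assumption \ref{AssData}, then either the same conclusion holds or one curve shrinks to its fixed endpoint in finite time.
\end{teo}

\begin{rem}[On the hypotheses]\
\begin{itemize}
\item[i.)] Each segment of $\Gamma_\ast$ leaves its vertex in a direction interior to $\Delta$ and otherwise lies in the interior of $\Delta$. So every admissible triod which is $C^1$-close to $\Gamma_\ast$ is embedded and satisfies i.). Thus Theorem \ref{ThmMain} contains \cite[Theorem 5.2]{GNP}.
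\item[ii.)] Some condition on the endpoints is necessary. Suppose that
\[
\varphi\big(D\varphi^\circ((P^1-P^2)^\bot)+D\varphi^\circ((P^1-P^3)^\bot)\big)<1,
\]
which in the Euclidean case means an angle larger than $2\pi/3$ at $P^1$. Convexity gives $\cE(p)\ge\cE(P^1)+c|p-P^1|$, and hence $|D\cE|\ge c$ wherever it is defined. By Lemma \ref{LemDecay} and Theorem \ref{ThmLongTime}, every triod fulfilling Assumption \ref{AssData} then loses a curve in finite time.
\item[iii.)] We make no claim for triods with self-intersections or for networks with more junctions. The proof of Theorem \ref{ThmIso} uses that a path in the doubled tree meets at most two junctions.
\end{itemize}
\end{rem}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
In all cases Assumption \ref{AssData} holds. In case i.) we have $\Omega=\Delta$.

\textit{Step 1: Global existence.} Suppose that $T<\infty$. By Theorem \ref{ThmLongTime} there is an index $i$ with $L^i(t)\to0$, and so $\Sigma(t)\to P^i$. We show that this is impossible under i.) or ii.).

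In case ii.) we have $\lim_{t\to T}E(\Gamma(t))\ge\cE(P^i)\ge E(\Gamma_0)$. By \eqref{EqEnergy} this forces $V\equiv0$. Then $L^i$ is constant by \eqref{EqLength}, a contradiction.

In case i.) let $j,l$ be the other two indices. By Theorem \ref{ThmLongTime} the maps $u^j(t,\cdot)$ and $u^l(t,\cdot)$ are bounded in $H^2$ and their speeds have positive limits. Along a sequence $t_n\to T$ they converge in $C^1$ to regular curves in $\Delta$ which end in $P^i$. The identity $\varphi(N(\theta^j)+N(\theta^l))=1$ at $x=1$ passes to the limit, and it is preserved when both tangents are reversed. By Lemma \ref{LemHerring}i.) the two limit curves therefore leave $P^i$ in directions $\tau(b)$ and $\tau(Rb)$, for some $b\in\R$. Both directions lie in the closed convex cone spanned by $P^j-P^i$ and $P^l-P^i$.

Likewise, the vectors $P^j-\Sigma_\ast$ and $P^l-\Sigma_\ast$ have, in some order, directions $\tau(a)$ and $\tau(Ra)$. By Lemma \ref{LemHerring}iii.), $\Sigma_\ast-P^i$ is a combination of these two vectors with positive coefficients. Hence so are $P^j-P^i$ and $P^l-P^i$. It follows that $\tau(b)$ and $\tau(Rb)$ both belong to $\tau((a,Ra))$, and we may assume $a<b<Ra$. But $R$ is increasing, so $Ra<Rb<R^2a<a+2\pi$. Thus $\tau(Rb)\notin\tau((a,Ra))$, a contradiction.

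\textit{Step 2: Convergence.} Let $T=\infty$; here we only use Assumptions \ref{AssData} and \ref{AssStar}. Lemma \ref{LemDecay} and \eqref{EqConvex} give $|\Sigma(t)-\Sigma_\ast|\le Ce^{-2\mu t}$. The function $u^i-\gamma^i_\ast$ has the boundary values $0$ and $\Sigma-\Sigma_\ast$ and the second derivative $u^i_{xx}$. Hence
\[
\|u(t,\cdot)-\gamma_\ast\|_{H^2}\le Ce^{-2\mu t}.
\]
By Lemma \ref{LemHigher} in the appendix, all $C^m$-norms of $u(t,\cdot)$ are bounded for $t\ge1$. Now \eqref{EqMain} follows from the interpolation inequality $\|v\|_{C^m}\le C\|v\|_{L^2}^{1/2}\|v\|_{H^{2m+2}}^{1/2}$.
\end{proof}

\appendix
\section{Additional proofs}
For a non-integer $l>0$ we write $\|\cdot\|_l$ for the norm of the parabolic H\"older space $C^{\frac l2,l}$. The parametrization used below is a variant of the graph parametrizations in \cite{DG,GNP}.

\begin{lemma}[Higher order bounds]\label{LemHigher}
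Let $\Gamma_\ast$ fulfill Assumption \ref{AssStar}. If $T=\infty$ and $u(t,\cdot)\to\gamma_\ast$ in $H^2$, then $\sup_{t\ge1}\|u(t,\cdot)\|_{C^m}<\infty$ for every $m\in\N$.
\end{lemma}
\begin{proof}
As $u$ is smooth for $t>0$, it suffices to consider large $t$.

\textit{Step 1: Parametrization.} Let $e^i=\Sigma_\ast-P^i$, and choose $\alpha^i>0$ with $\sum_i\alpha^i\nu^i_\ast=0$. Consider the space
\[
\cX=\{(v+r\nu_\ast^i)_{i=1,2,3}:v\in\R^2,\ r\in\R\}\subset(\R^2)^3 .
\]
The map $h\mapsto(h^i\cdot\nu^i_\ast)_i$ is an isomorphism from $\cX$ to $\R^3$. Indeed, if $v\cdot\nu_\ast^i+r=0$ for all $i$, then summing with the weights $\alpha^i$ gives $r=0$, and then $v=0$. So there is a linear map $\Pi:(\R^2)^3\to\R^3$ with kernel $\cX$ and $\Pi((\sigma^ie^i)_i)=\sigma$ for all $\sigma\in\R^3$.

We extend $u^i(t,\cdot)$ affinely to a $C^1$-map on $\R$ and set $G_t(\sigma)=\Pi((u^i(t,\sigma^i)-P^i)_i)$. Then $DG_t$ tends uniformly to the identity as $t\to\infty$, so $G_t$ is a diffeomorphism of $\R^3$ for large $t$. It fixes $(0,0,0)$ and $(1,1,1)$. Let $\sigma(t,x)=G_t^{-1}(x,x,x)$. Since $\sigma^i_x\to1$ uniformly, each $\sigma^i(t,\cdot)$ is a diffeomorphism of $[0,1]$. It is smooth in $(t,x)$ by the implicit function theorem, and $|\sigma_{xx}|\le C\sum_i|u^i_{xx}(t,\sigma^i)|$. Therefore
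\[
h^i(t,x):=u^i(t,\sigma^i(t,x))-\gamma^i_\ast(x)
\]
defines a smooth map with values in $\cX$, and $h(t,\cdot)\to0$ in $H^2$.

\textit{Step 2: The system.} The flow equation reads $h^i_t\cdot\nu^i=\psi(\theta^i)|e^i+h^i_x|^{-2}\,h^i_{xx}\cdot\nu^i$, where $\nu^i$ and $\theta^i$ are smooth functions of $h^i_x$. For $\nu^i$ close to $\nu^i_\ast$, taking the three normal components is still an isomorphism on $\cX$. So the coordinates $w^i=h^i\cdot\nu^i_\ast$ satisfy
\[
w_t=a(w_x)w_{xx},\qquad w(t,0)=0,\qquad\sum_i\alpha^iw^i(t,1)=0,\qquad b(w_x(t,1))=0,
\]
where the last equation is the angle condition. The maps $a$ and $b$ are smooth near $0$, $b(0)=0$, and
\[
a(0)=\mathrm{diag}(a^1,a^2,a^3),\quad Db(0)z=-\sum_ib^iz^i\tau^i_\ast,\qquad a^i=\frac{\psi(\theta^i_\ast)}{|e^i|^2},\quad b^i=\frac{g(\theta^i_\ast)}{|e^i|}.
\]
We check the condition of Theorem \ref{ThmSchauder} with $B=Db(0)$. We have $Bz=0$ if and only if $b^iz^i/\alpha^i$ is independent of $i$. The decaying solutions of the ordinary differential equations are $c^i\exp(-y\sqrt{\lambda/a^i})$. The condition involving $B$ gives $c^i=\bar c\,\alpha^i\sqrt{a^i}/b^i$ for some $\bar c\in\mathbb C$. Then $\sum_i\alpha^ic^i=0$ forces $\bar c=0$.

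\textit{Step 3: Bootstrap.} We show for $l=\frac12,\frac32,\frac52,\dots$ that
\[
\varepsilon_l(t_0):=\|w\|_l+\|w_x\|_l\to0\qquad\text{as }t_0\to\infty,
\]
where the norms are taken on $[t_0,t_0+3]\times[0,1]$. We know that $w\to0$ in $H^2$, and hence $w_t\to0$ in $L^2$. The case $l=\frac12$ follows from $H^1\subset C^{1/2}$ and from $\|v\|_{C^1}\le C\|v\|_{L^2}^{1/4}\|v\|_{H^2}^{3/4}$, applied to $v=w(t,\cdot)-w(t',\cdot)$.

Assume the claim for some $l$. Let $\chi(t)$ be a translate of a fixed smooth function which vanishes near $t_0$ and equals $1$ for $t\ge t_0+1$. Put $\bar w=\chi w$, $z=w_x(\cdot,1)$ and $q(z)=Bz-b(z)$. Then $q(0)=0$, $Dq(0)=0$ and
\[
\bar w_t-a(0)\bar w_{xx}=(a(w_x)-a(0))\bar w_{xx}+\chi'w,\qquad B\bar w_x(\cdot,1)=\chi q(z).
\]
The $\|\cdot\|_l$-norm of the first right-hand side is at most $C\varepsilon_l(\|\bar w\|_{l+2}+1)$. The same bound holds for $\chi q(z)$ in $C^{(l+1)/2}$. For $l=\frac12$ this follows from
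\[
|\chi(t)|\,|q(z(t))-q(z(t'))|\le C\varepsilon_l\big(|(\chi z)(t)-(\chi z)(t')|+|\chi(t)-\chi(t')|\,|z(t')|\big).
\]
For $l>1$ it follows by estimating $(\chi q(z))'=Dq(z)(\chi z)'+\chi'\,(q(z)-Dq(z)z)$ in $C^{(l-1)/2}$. For large $t_0$, Theorem \ref{ThmSchauder} and absorption give $\|\bar w\|_{l+2}\le C\varepsilon_l$. So $\|w\|_{l+2}\to0$ on $[t_0+1,t_0+3]\times[0,1]$. Covering an interval of length $3$ by two such intervals, we obtain the claim for $l+1$.

Thus all $C^m$-norms of $\gamma_\ast+h(t,\cdot)$ are bounded, and its speed is bounded from below. The same then holds for its constant speed reparametrization $u(t,\cdot)$.
\end{proof}

\section{Used results}
We need the following special case of Solonnikov's estimates \cite[Theorem 4.9]{Sol}. The complementing condition is stated in its equivalent Lopatinskii-Shapiro form, see \cite[Section I.2]{EZ}.

\begin{teo}[Schauder estimate]\label{ThmSchauder}
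Let $a_0=\mathrm{diag}(a^1,a^2,a^3)$ with $a^i>0$, let $\alpha^i\in\R$ and $B\in\R^{2\times3}$. Assume that for every $\lambda\ne0$ with $\mathrm{Re}\,\lambda\ge0$ the problem
\[
\lambda v=a_0v''\ \text{ on }(0,\infty),\qquad\sum_i\alpha^iv^i(0)=0,\qquad Bv'(0)=0,\qquad \lim_{y\to\infty}v(y)=0
\]
has only the trivial solution. Then for every non-integer $l>0$ there is $C>0$ such that
\[
\|w\|_{l+2}\le C\big(\|w_t-a_0w_{xx}\|_l+\|Bw_x(\cdot,1)\|_{C^{(l+1)/2}}\big)
\]
for all smooth $w:[0,3]\times[0,1]\to\R^3$ which vanish near $t=0$ and satisfy $w(\cdot,0)=0$ and $\sum_i\alpha^iw^i(\cdot,1)=0$.
\end{teo}

\end{document}
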